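# The exact sampling condition for efficient pointwise drift estimation in ergodic diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The drift of an ergodic diffusion with unknown diffusion coefficient is estimated at a point from observations made with step $\delta$ on $[0,T]$. Galtchouk and Pergamenshchikov found the sharp minimax constant over weak Hölder classes of order $\beta\in(1,2)$, under a condition that forces $T\delta\to0$. We prove, for every $\beta>1$, that this constant is attainable if and only if $\delta=o(T^{-(3\beta+5)/(8\beta+4)})$. We also find the minimax rate for every $\delta\in(0,1]$, without logarithmic loss. For a known constant diffusion coefficient both problems are solved too, and the threshold is strictly larger.

*Keywords:* discrete data; drift estimation; ergodic diffusion; minimax risk; sampling threshold; sharp constant.

## 1. Introduction

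We study the scalar diffusion
$$dy_t=S(y_t)\,dt+\sigma(y_t)\,dW_t,\qquad 0\le t\le T,\tag{1.1}$$
driven by a Wiener process $W$ and started at a fixed point $y_0$. The value $S(x_0)$ is to be estimated from the sample
$$(y_{t_j})_{1\le j\le N},\qquad t_j=j\delta,\quad N=[T/\delta],\quad \delta=\delta_T\in(0,1].\tag{1.2}$$
The function $\sigma$ is a nuisance parameter.

For a continuously observed path, Galtchouk and Pergamenshchikov [8] obtained the exact asymptotics of the minimax absolute error over weak Hölder classes. In [10] they showed that the same rate $T^{-\beta/(2\beta+1)}$ and the same constant are attainable from (1.2) when $1<\beta<2$ and $\delta=O(T^{-1}(\ln T)^{-1-\gamma})$ for some $\gamma>0$. Their later paper [11] treats the integrated quadratic risk.

Hoffmann [15] and Comte, Genon-Catalot and Rozenholc [4] obtained optimal rates in integral norms when $\delta\to0$ fast enough. For known $\sigma$, Dalalyan and Reiß [5] proved asymptotic equivalence results that include time discretization. The conditions on $\delta$ in these papers are sufficient conditions.

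For fixed $\delta$ the problem is ill-posed. Gobet, Hoffmann and Reiß [12] proved that the $L^2$ rate for the drift of a reflected diffusion is $N^{-1/7}$ when $S$ has one derivative and $\sigma$ has two. Chorowski [3] constructed a volatility estimator that is rate optimal both for fixed $T$ and for fixed $\delta$, and raised the question of joint asymptotics in $(T,\delta)$. For the invariant density, a threshold in $\delta$ and the rate beyond it were found by Amorino and Gloter [1]. We know of no such result for the drift.

This paper gives one in the setting of [10], for all $\beta>1$. The efficiency theorem of [10] holds exactly when
$$\delta=o\big(T^{-(3\beta+5)/(8\beta+4)}\big).$$
For example, if $\beta=3/2$, efficiency requires precisely $N\gg T^{51/32}$ observations, whereas [10] uses $N\gg T^2$. For arbitrary $\delta\in(0,1]$ the minimax risk is of order
$$T^{-\beta/(2\beta+1)}+\min\Big\{T^{1/(2\beta+1)}(\delta^2/T)^{2/7},\ (\delta^2/T)^{1/7}\Big\}.$$

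Our procedure rests on the identity $S=a'/q$, where $q$ is the invariant density and $a=\sigma^2q/2$. For small $\delta$ we recover $a$ from the backward Kolmogorov equation at a positive time, where the time derivative can be computed from the lags with negligible bias. For the remaining $\delta$ we use the eigenfunction identity of [14, 12]. As in [12], the lower bound uses alternatives with a common invariant density, and as in [1] it bounds the Fisher information along a path of models. The new point is a bound with the correct dependence on both the step and the scale of the perturbation.

Section 2 defines the classes and Section 3 the procedure. Section 4 gives a nonasymptotic risk bound, and Section 5 states the main results. They are proved in Section 6, with the technical estimates in the Appendix.

## 2. Functional class

We use the classes of [10]. Fix $x_*\ge|x_0|+1$, $M>0$, $L>1$ and $0<\sigma_{\min}\le\sigma_{\max}$. The class $\Sigma_{L,M}$ consists of all $S\in C^1(\mathbb R)$ with
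$$|S|+|S'|\le M\ \text{ for }|x|\le x_*,\qquad -L\le S'\le-1/L\ \text{ for }|x|\ge x_*.$$
The class $\mathcal V$ consists of all $\sigma\in C^2(\mathbb R)$ with $|\sigma|\ge\sigma_{\min}$ and $\max(|\sigma|,|\sigma'|,|\sigma''|)\le\sigma_{\max}$. Put $\Theta=\Sigma_{L,M}\times\mathcal V$. We may take $\sigma>0$. There are two cases:

- **(U)** $\sigma_{\min}<\sigma_{\max}$, so that $\sigma$ is unknown;
- **(K)** $\sigma_{\min}=\sigma_{\max}$, so that $\sigma$ is a known constant.

In both we write $\sigma_0=(\sigma_{\min}+\sigma_{\max})/2$. For $\beta>1$ set
$$h=T^{-1/(2\beta+1)},\qquad\varphi_T=h^{-\beta},\qquad\Omega_h(S)=\int_{-1}^1\big(S(x_0+hz)-S(x_0)\big)\,dz.$$
Fix $S_0\in\Sigma_{L,M/2}$ with $\Omega_h(S_0)=o(h^\beta)$, and any nonnegative $\varepsilon_T\to0$.

**Definition 2.1.** The weak Hölder class $\Theta_\beta\subset\Theta$ consists of the pairs $(S_0+D,\sigma)$ such that $\sigma\in\mathcal V$, $D\in C^1(\mathbb R)$ vanishes for $|x|\ge x_*$, and
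$$|D|+|D'|\le M/2,\qquad|\Omega_h(D)|\le\varepsilon_Th^\beta.$$

The class in [10] corresponds to $1<\beta<2$ and $\varepsilon_T=(\ln T)^{-1-\gamma}$.

For $\vartheta=(S,\sigma)\in\Theta$ the invariant density $q=q_\vartheta$ is proportional to $\sigma^{-2}(x)\exp(2\int_0^xS\sigma^{-2})$. With $a=\sigma^2q/2$ we have
$$a'=Sq,\qquad\mathcal Lf:=\tfrac12\sigma^2f''+Sf'=(af')'/q.\tag{2.1}$$
The risk of an estimator is $\mathcal R_\vartheta(\widetilde S_T)=\mathbf E_\vartheta|\widetilde S_T-S(x_0)|$.

The letters $c,C$ denote positive constants depending only on $x_0,y_0$ and the parameters of $\Theta$. Uniformly on $\Theta$,
$$|S(x)|+|(\ln q)'(x)|\le C(1+|x|),\qquad xS(x)\le C-cx^2,\qquad q(x)\le Ce^{-cx^2},\tag{2.2}$$
and $a,q,1/a,1/q$ are bounded in $C^2$ on each compact interval.

We put $U=[x_0-1,x_0+1]$ and denote the transition semigroup by $P_t$. The norm and scalar product of $L^2(q)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. For a random variable, $\|Y\|_2=(\mathbf EY^2)^{1/2}$. Finally, $\xi$ is a standard Gaussian variable.

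## 3. Estimation procedure

Let $n=\lceil\ln T\rceil$. The procedure works at the spatial scale
$$\ell=(\delta^2/T)^{1/7}\ \text{ in case (U)},\qquad\ell=(\delta/T)^{1/5}\ \text{ in case (K)}.\tag{3.1}$$
Assume first that $\delta\ge\delta_-:=n^{14}T^{-2/3}$. Then
$$T^{-1/3}\le\ell\le T^{-1/7},\qquad\delta/T\le\ell^5,\qquad\text{and in case (U)}\quad\ell\le n^{-3}\sqrt\delta.\tag{3.2}$$

We discard an initial segment of the sample and set
$$j_0=\lceil n^2/\delta\rceil,\qquad X_j=y_{t_{j_0+j}},\qquad N'=N-j_0-3n,\qquad T'=N'\delta.$$
Write $\mathbb A$ for the average over $0\le j<N'$, and $[z]_\alpha^{\alpha'}$ for the projection of $z$ on $[\alpha,\alpha']$. Given responses $Y_j$, fit a cubic polynomial by least squares to the pairs $(X_j,Y_j)$ with $0\le j<N'$ and $|X_j-x|\le b$. Let $\mathsf D_b[Y_j](x)$ be its derivative at $x$. Undefined fits and ratios are set to zero.

We first estimate $a(x)$ for $|x-x_0|\le1/2$.

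**Case (K).** Put
$$\widehat a(x)=\frac{\sigma_0^2}{4\ell}\,\mathbb A\mathbf 1_{\{|X_j-x|\le\ell\}}.\tag{3.3}$$

**Case (U), $\delta\le n^{-4}$.** The function $m_t(x)=\mathbf E_xy_t$ satisfies $\partial_tm_t=\mathcal Lm_t=P_tS$. At time $\tau=2n\delta$ this gives
$$a(x)m_\tau'(x)=G(x):=\int_{-\infty}^xq\,P_\tau S.\tag{3.4}$$
We approximate the time derivative by the central difference
$$Z_j=\frac1\delta\sum_{k=1}^nd_k(X_{j+2n+k}-X_{j+2n-k}),\qquad d_k=\frac{(-1)^{k+1}(n!)^2}{k\,(n-k)!\,(n+k)!}.$$
Put $\widehat G(x)=\mathbb A\big(\mathbf 1_{\{X_j\le x\}}Z_j\big)$ and
$$\widehat a=\frac{\widehat G}{\widehat m'},\qquad\widehat m'=\Big[\mathsf D_\ell[X_{j+1}]+\mathsf D_{n\ell}[X_{j+2n}-X_{j+1}]\Big]_{1-n^2\delta}^{1+n^2\delta}.\tag{3.5}$$

**Case (U), $\delta>n^{-4}$.** Let $\lambda$ be the first positive eigenvalue of $-\mathcal L$, let $u$ be its normalized increasing eigenfunction, and put $\rho=e^{-\lambda\delta}$. Then
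$$a(x)=\frac{\rho\ln(1/\rho)}\delta\cdot\frac{\operatorname{Cov}_q(u,\mathbf 1_{(x,\infty)})}{(P_\delta u)'(x)}.\tag{3.6}$$
Set $|w|_*=\sup_xe^{-2|x|}(|w|+|w'|+|w''|)(x)$. Let $\mathcal W$ be the set of nondecreasing $w\in C^2$ with $|w|_*\le C_0$ and $w'\ge1/C_0$ on $U$. By Lemma A.4 we can fix $C_0$ so that $u\in\mathcal W$ and $a\le C_0$ for all $\vartheta\in\Theta$.

Let $\operatorname{Cov}_1$ and $\operatorname{Cov}_2$ be the empirical covariances over the first and the last third of the indices $0\le j<N'$. Choose $\widehat u\in\mathcal W$ that maximizes, to within $1/T$, the ratio
$$\widehat R(w)=\frac{\operatorname{Cov}_1(w(X_j),w(X_{j+1}))}{\operatorname{Cov}_1(w(X_j),w(X_j))}.$$
A measurable choice can be made from a countable dense subset; if the supremum is infinite, take any fixed element. With $\widehat\rho=[\widehat R(\widehat u)]_0^1$, and with $\mathsf D_\ell$ computed from the last third, put
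$$\widehat a(x)=\left[\frac{\widehat\rho\ln(1/\widehat\rho)}\delta\cdot\frac{\operatorname{Cov}_2(\widehat u(X_j),\mathbf 1_{\{X_j>x\}})}{\mathsf D_\ell[\widehat u(X_{j+1})](x)}\right]_0^{C_0}.\tag{3.7}$$

**The drift estimator.** For $\ell\le H\le1/2$ let $J=\lceil H/\ell\rceil$, $r=2H/J\in[\ell,2\ell]$ and $z_i=x_0-H+ir$. Define
$$S^*_{H,T}=\left[\frac1J\sum_{i=1}^J\frac{\widehat a(z_i)-\widehat a(z_{i-1})}{\widehat Q_i}\right]_{-M}^M,\qquad\widehat Q_i=\mathbb A\mathbf 1_{\{z_{i-1}<X_j\le z_i\}}.\tag{3.8}$$
The final estimator $S_T^*$ is (3.8) with $H=h\vee\ell$. If $\delta<\delta_-$, we first thin the sample to a step in $[\delta_-,2\delta_-]$.

**Remark 3.1.** Differences over several lags were used by Stanton [17] to approximate the generator at time zero. At the positive time $\tau$, analyticity of $P_t$ makes the approximation accurate without extra smoothness of $S$. The price is that $m_\tau'$ must be estimated. The two bandwidths in (3.5) do this without a logarithmic loss.

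## 4. Nonasymptotic estimation

By (A.1), the law of $(X_j)$ is within $Ce^{-cn^2}$ of the stationary law in total variation. Since (3.8) is bounded, in the upper bounds we may assume that $y$ is stationary and $X_j=y_{t_j}$. Put
$$I=(x_0-H,x_0+H],\qquad\mathbf M=\int_0^{T'}\mathbf 1_I(y_s)\sigma(y_s)\,dW_s,\qquad\mathbf e=\widehat a-a.$$

**Proposition 4.1.** *There is $T_0$ such that, for $T\ge T_0$, $\delta_-\le\delta\le1$, $\ell\le H\le1/2$ and $\vartheta\in\Theta$, the stationary process satisfies*
$$\sup_{|x-x_0|\le1/2}\|\mathbf e(x)\|_2\le C\big(\ell^2+nT^{-1/2}\big),\tag{4.1}$$
$$\|\mathbf e(x_0+H)-\mathbf e(x_0-H)-\mathbf M/T'\|_2\le C\big(\ell^2+nHT^{-1/2}\big).\tag{4.2}$$

The proof is in Appendix A.4. As in [10], set $\varsigma^*_\vartheta=2q_\vartheta(x_0)/\sigma^2(x_0)$.

**Theorem 4.2.** *For $T\ge T_0$, $\delta_-\le\delta\le1$, $\ell\le H\le1/2$ and every $\vartheta\in\Theta$,*
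$$\mathcal R_\vartheta(S^*_{H,T})\le\frac{|\Omega_H(S)|}2+\frac{\mathbf E|\xi|}{\sqrt{\varsigma^*_\vartheta TH}}+C\Big(\frac{\ell^2}H+\frac n{\sqrt T}\Big).$$

## 5. Asymptotic efficiency

Fix $\beta>1$. With $\ell$ given by (3.1) for all $\delta\in(0,1]$, define
$$\mathcal R_T^*(\widetilde S_T)=\varphi_T\sup_{\vartheta\in\Theta_\beta}\sqrt{\varsigma^*_\vartheta}\,\mathcal R_\vartheta(\widetilde S_T),\qquad\psi_T=\frac{\ell^2}{h\vee\ell}.$$
The critical step is the solution of $\ell^2=h^{\beta+1}$, namely
$$\delta_T^*=T^{-\frac{3\beta+5}{8\beta+4}}\ \text{ in case (U)},\qquad\delta_T^*=T^{-\frac{\beta+3}{4\beta+2}}\ \text{ in case (K)}.$$
All infima below are over estimators based on (1.2).

**Theorem 5.1.**

1. *For any steps $\delta_T$, $\ \liminf_{T\to\infty}\inf\mathcal R_T^*(\widetilde S_T)\ge\mathbf E|\xi|$.*
2. *For all large $T$ and all $\delta\in(0,1]$, $\ \inf\sup_{\Theta_\beta}\mathcal R_\vartheta(\widetilde S_T)\ge c(h^\beta+\psi_T)$.*
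3. *Along any sequence $T\to\infty$ on which $\delta_T/\delta_T^*$ is bounded away from zero, $\ \liminf\inf\mathcal R_T^*(\widetilde S_T)>\mathbf E|\xi|$.*

For $\beta<2$, part 1 is due to [8, 10].

**Theorem 5.2.** *Uniformly in $\delta\in(0,1]$, as $T\to\infty$,*
$$\mathcal R_T^*(S_T^*)\le\mathbf E|\xi|+C\varphi_T\psi_T+o(1).$$

Since $\varphi_T\psi_T\to0$ if and only if $\delta_T=o(\delta_T^*)$, these two theorems give the main result.

**Theorem 5.3.** *Let $\beta>1$ and $0<\delta_T\le1$. Then*
$$\lim_{T\to\infty}\inf_{\widetilde S_T}\mathcal R_T^*(\widetilde S_T)=\mathbf E|\xi|\quad\Longleftrightarrow\quad\delta_T=o(\delta_T^*),$$
*and in that case $\mathcal R^*_T(S_T^*)\to\mathbf E|\xi|$. For arbitrary steps,*
$$\inf_{\widetilde S_T}\sup_{\Theta_\beta}\mathcal R_\vartheta(\widetilde S_T)\ \asymp\ \sup_{\Theta_\beta}\mathcal R_\vartheta(S_T^*)\ \asymp\ T^{-\beta/(2\beta+1)}+\psi_T.$$

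**Remark 5.1.** The critical step in case (K) exceeds that in case (U) by the factor $T^{(\beta-1)/(8\beta+4)}$. Between the two thresholds, not knowing $\sigma$ worsens the rate for the drift, although $\delta\to0$.

**Remark 5.2.** For fixed $\delta$ and $\beta\le3$, the rate in case (U) is $N^{-1/7}$, in agreement with [12]. The theorem also covers $\beta\ge2$, a range left for future work in [10].

## 6. Proofs

### 6.1. Lower bound

Let $\vartheta_0=(S_0,\sigma_0)$ and $\varsigma_0=\varsigma^*_{\vartheta_0}$. Call a family $\vartheta_T=(S_0+D_T,\sigma_T)\in\Theta_\beta$ *admissible* if
$$|D_T|+|D_T'|\le M/4,\qquad\Omega_h(D_T)=0,\qquad\sup|D_T|+\sup|\sigma_T-\sigma_0|\to0.$$
The next lemma is a form of Hájek's theorem [13], proved by Blyth's argument [2].

**Lemma 6.1.** *Any estimators, even if based on the whole path, satisfy $\liminf\mathcal R_T^*(\widetilde S_T)\ge\mathbf E|\xi|$. Suppose $\mathcal R_T^*(\widetilde S_T)\to\mathbf E|\xi|$ along a sequence. Then along it, under any admissible $\vartheta_T$,*
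$$\widehat v_T:=\sqrt{\varsigma_0}\,\varphi_T\big(\widetilde S_T-S_0(x_0)-D_T(x_0)\big)\Rightarrow\xi.$$

*Proof.* Let $\nu=h^{(\beta-1)/2}$. Take $V\in C^1$ with $\mathbf 1_{[-1,1]}\le V\le\mathbf 1_{[-1-\nu,1+\nu]}$ and $|V'|\le2/\nu$, and put $g_T(x)=\varsigma_0^{-1/2}h^\beta V((x-x_0)/h)$. Then $\Omega_h(g_T)=0$ and $g_T\to0$ in $C^1$. So, for fixed $v\in\mathbb R$, the parameter $\vartheta_{T,v}=(S_0+D_T+vg_T,\sigma_T)$ lies in $\Theta_\beta$ for large $T$, and $\varsigma^*_{\vartheta_{T,v}}\to\varsigma_0$.

Its log-likelihood ratio with respect to $\vartheta_T$ is $v\Delta_T-v^2\langle\Delta\rangle_T/2$, where $\Delta_T=\int_0^T(g_T/\sigma_T)(y_s)\,dW_s$. For the stationary process, $\langle\Delta\rangle_T$ has mean $1+o(1)$ and, by Lemma A.2, variance $O(1/T)$. The time interval $[0,n^2]$ contributes $O(n^2h^{2\beta})$. By (A.1), $\langle\Delta\rangle_T\to1$ in probability for the fixed initial value as well. Hence $\Delta_T\Rightarrow\xi$.

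Suppose $\mathcal R_T^*\to R<\infty$ along a sequence. Then $(\widehat v_T,\Delta_T)$ is tight; consider any weak limit $(\widehat v,\Delta)$. By Le Cam's third lemma, under $\vartheta_{T,v}$ the limit has $\Delta\sim\mathcal N(v,1)$, and the law of $\widehat v$ given $\Delta$ does not depend on $v$. Fatou's lemma gives $\mathbf E_v|\widehat v-v|\le R$ for every $v$.

Give $v$ the prior $\mathcal N(0,b^2)$. Put $k=b^2/(1+b^2)$ and $\Lambda(z)=\mathbf E|\xi-z|-\mathbf E|\xi|$, which is positive for $z\ne0$. The posterior is $\mathcal N(k\Delta,k)$, so
$$\sqrt k\,\Big(\mathbf E|\xi|+\mathbf E\Lambda\big((\widehat v-k\Delta)/\sqrt k\big)\Big)\le R.$$
Letting $b\to\infty$ gives $R\ge\mathbf E|\xi|$.

If $R=\mathbf E|\xi|$, the expectation of $\Lambda$ is $O(b^{-2})$. Multiply it by $b$ and recall that $\Delta\sim\mathcal N(0,1+b^2)$. Fatou's lemma yields $\int\mathbf E(\Lambda(\widehat v-x)\mid\Delta=x)\,dx=0$. Thus $\widehat v=\Delta$ for every weak limit. ∎

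This proves part 1 of Theorem 5.1. For the other parts, let $a,q$ correspond to $\vartheta_0$, and let $\gamma$ be a smooth function supported inside $U$. For $0\le\theta\le1$ define
$$\begin{aligned}&\text{(U):}&&q_\theta=q,&&1/a_\theta=1/a+\theta\gamma',\\&\text{(K):}&&q_\theta=q-\theta\gamma',&&a_\theta=\sigma_0^2q_\theta/2.\end{aligned}\tag{6.1}$$
Put $S_\theta=a_\theta'/q_\theta$ and $\sigma_\theta^2=2a_\theta/q_\theta$. If $\|\gamma\|_{C^3}$ is below a small constant, then $\vartheta_\theta=(S_\theta,\sigma_\theta)$ belongs to $\Theta$ and has invariant density $q_\theta$. Let $\mathrm{TV}$ be the total variation distance between the laws of (1.2) under $\vartheta_0$ and $\vartheta_1$.

**Proposition 6.2.** *Put $\mathcal I=\delta^{-1}\int\gamma^2$ in case (U) and $\mathcal I=\int\gamma'^2$ in case (K). If $\delta\ge T^{-2/3}$ and $N\mathcal I\le1$, then*
$$\mathrm{TV}^2\le CN\mathcal I+Cn^2T^{-2/9}.$$

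This is proved in Appendix A.5. We now choose $\gamma$ so that the weak Hölder constraint is preserved exactly.

**Lemma 6.3.** *For large $T$ and $0<b\le T^{-1/7}$ there is $\gamma$, with $\int\gamma^2\le Cb^7$ and $\int\gamma'^2\le Cb^5$, such that $\vartheta_1$ is admissible and $D=S_1-S_0$ satisfies $|D(x_0)|\asymp b^2/(h\vee b)$.*

*Proof.* Fix $\chi\in C_c^\infty(-1,1)$ with $\chi''\ge0$ on $(-1,0]$ and $\chi''(0)>0$. Then $\chi'(0)-\chi'(-z)\asymp1\wedge z$ for $z>0$. Let $b_0=b\wedge h$ and
$$\gamma(x)=\epsilon b^3\chi\Big(\frac{x-x_0-h}b\Big)+\alpha b_0^3\chi\Big(\frac{x-x_0}{b_0}\Big),\qquad|\alpha|\le\alpha_0,$$
where $0<\epsilon\le\alpha_0$ are small constants. The integral bounds are clear.

In both cases $D=p^{-1}\frac d{dx}F(x,\gamma'(x))$, where
$$\text{(U):}\ \ p=q,\ \ F(x,v)=-\frac{a^2v}{1+av};\qquad\text{(K):}\ \ p=1,\ \ F(x,v)=\frac{\sigma_0^2}2\ln\Big(1-\frac vq\Big).$$
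For $x\in U$ and small $v$, the function $F$ is bounded in $C^2$, $F_v\le-c$, and $|F|+|F_x|+|F_{xx}|\le C|v|$. Therefore
$$|D|\le C\alpha_0b,\qquad|D'|\le C\alpha_0,\qquad|\sigma_1-\sigma_0|\le Cb^2,\qquad\|\sigma_1-\sigma_0\|_{C^2}\le C\alpha_0.$$
For small $\alpha_0$ this gives every requirement of admissibility except $\Omega_h(D)=0$. That one says $D(x_0)=\overline D$, where
$$\overline D=\frac1{2h}\int_{x_0-h}^{x_0+h}D=\frac1{2h}\Big[\frac Fp\Big]_{x_0-h}^{x_0+h}+\frac1{2h}\int_{x_0-h}^{x_0+h}\frac{Fp'}{p^2}.$$

For $\alpha=0$ we have $|D|\le C\epsilon b$ and $|D'|\le C\epsilon$, so $|D(x_0)-\overline D|\le C\epsilon b_0$. Moving $\alpha$ to $\pm\alpha_0$ changes $\gamma'$ by $O(b_0^2)$ and leaves $\gamma'(x_0\pm h)$ unchanged. Hence it changes $\overline D$ by $O(b_0^2)$, while it changes $D(x_0)$ by $\pm\alpha_0b_0\chi''(0)F_v/p+O(b_0^2)$. If $\epsilon/\alpha_0$ is small, the intermediate value theorem gives an $\alpha$ with $D(x_0)=\overline D$.

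On $[x_0-h,x_0+h]$ we have $D=-\omega\gamma''+O(|\gamma'|+h|\gamma''|)$, with $\omega=-F_v(x_0,0)/p(x_0)\asymp1$. The average of $\gamma''$ over this interval is
$$\frac{\epsilon b^2}{2h}\big(\chi'(0)-\chi'(-2h/b)\big)\asymp\frac{b^2}{h\vee b}.$$
The average of the remainder is at most $C(b+h)b^2/(h\vee b)$, which is negligible. ∎

For this $\gamma$ and $b\le\kappa\ell$, with $\kappa$ a small constant, (3.1) gives $N\mathcal I\le C\kappa^5$. Thus
$$\mathrm{TV}\le C\kappa^{5/2}+o(1)\qquad\text{uniformly in }\delta\ge T^{-2/3}.\tag{6.2}$$

*Proof of part 2.* The bound $ch^\beta$ follows from Lemma 6.1. If $\delta<T^{-2/3}$, then $\psi_T\le T^{-2/3}/h=o(h^\beta)$, and nothing more is needed. Otherwise take $b=\kappa\ell$ with $\kappa$ so small that $\mathrm{TV}\le1/2$. Every estimator then satisfies
$$\mathcal R_{\vartheta_0}+\mathcal R_{\vartheta_1}\ge|D(x_0)|(1-\mathrm{TV})\ge c\kappa^2\psi_T.\qquad∎$$

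*Proof of part 3.* Along the sequence, $\ell^2\ge c_1h^{\beta+1}$ for some $c_1>0$, and $\delta\ge T^{-2/3}$ for large $T$. Suppose that some estimators have $\mathcal R_T^*\to\mathbf E|\xi|$ along a subsequence. Take $b=\kappa(c_1h^{\beta+1})^{1/2}$, which is $o(h)$ and at most $\kappa\ell$. Along a further subsequence, $\sqrt{\varsigma_0}\varphi_TD(x_0)\to m$ with $|m|\asymp c_1\kappa^2$.

By Lemma 6.1, the statistic $\sqrt{\varsigma_0}\varphi_T(\widetilde S_T-S_0(x_0))$ converges in law to $\mathcal N(0,1)$ under $\vartheta_0$ and to $\mathcal N(m,1)$ under $\vartheta_1$. Hence $\liminf\mathrm{TV}\ge cc_1\kappa^2$. This contradicts (6.2) for small $\kappa$. ∎

### 6.2. Upper bound

*Proof of Theorem 4.2.* Write $[f]_i=f(z_i)-f(z_{i-1})$, $Q_i=\int_{z_{i-1}}^{z_i}q$, $w_i=r/Q_i$ and $\widehat w_i=r/\widehat Q_i$. By (A.6), the event $\Gamma=\{\widehat Q_i\ge Q_i/2\text{ for all }i\}$ fails with probability at most $CJe^{-cT^{1/3}}$, which is negligible. Lemma A.2 and (3.2) give
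$$\|(\widehat w_i-w_i)\mathbf 1_\Gamma\|_2\le C\Big(\frac1T+\frac\delta{T\ell}\Big)^{1/2}\le C(T^{-1/2}+\ell^2).$$
The projection in (3.8) can only decrease the error. Before projection, the estimator equals
$$\frac1{2H}\sum_iw_i[a]_i+\frac1{2H}\sum_i(\widehat w_i-w_i)[\widehat a]_i+\frac1{2H}\sum_iw_i[\mathbf e]_i.$$

Since $a'=Sq$ and both $S$ and $q$ are Lipschitz on $U$, we have $w_i[a]_i=\int_{z_{i-1}}^{z_i}S+O(r^3)$. So the first term is $S(x_0)+\Omega_H(S)/2+O(\ell^2)$.

By (4.1), $\|[\widehat a]_i\|_2\le C\ell$. So the second term has expected absolute value at most $C(T^{-1/2}+\ell^2)$ on $\Gamma$.

We have $|w_{i+1}-w_i|\le Cr$ and $|w_i-1/q(x_0)|\le CH$. Summation by parts shows that the third term differs from
$$\frac{\mathbf e(x_0+H)-\mathbf e(x_0-H)}{2Hq(x_0)}$$
by at most $C\max_i\|\mathbf e(z_i)\|_2$ in mean. By Proposition 4.1 it therefore differs from $\mathbf M/(2Hq(x_0)T')$ by at most $C(\ell^2/H+nT^{-1/2})$ in mean.

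It remains to bound $\mathbf E|\mathbf M|$. We have
$$v:=\mathbf E\langle\mathbf M\rangle\le2HT'\sigma^2(x_0)q(x_0)(1+CH),$$
and Lemma A.2 gives $\mathbf E|\langle\mathbf M\rangle-v|\le CH\sqrt T$. Represent $\mathbf M=B_{\langle\mathbf M\rangle}$ with a Brownian motion $B$. Then $\mathbf E(\mathbf M-B_v)^2=\mathbf E|\langle\mathbf M\rangle-v|$, so
$$\mathbf E|\mathbf M|\le\sqrt v\,\mathbf E|\xi|+CH^{1/2}T^{1/4}.$$
Since $H\ge T^{-1/3}$ and $T'=T-O(n^2)$,
$$\frac{\mathbf E|\mathbf M|}{2Hq(x_0)T'}\le\frac{\mathbf E|\xi|}{\sqrt{\varsigma^*_\vartheta TH}}+\frac C{\sqrt T}.\qquad∎$$

*Proof of Theorem 5.2.* Let $\delta\ge\delta_-$ and apply Theorem 4.2 with $H=h\vee\ell$. If $H=h$, then $\Omega_H(S)=o(h^\beta)$ uniformly on $\Theta_\beta$. If $H=\ell$, then $|\Omega_H(S)|\le M\ell=M\psi_T$. Moreover $(TH)^{-1/2}\le h^\beta$ and $nT^{-1/2}=o(h^\beta)$, which proves the claim.

If $\delta<\delta_-$, the thinned sample has $\ell\le Cn^4T^{-1/3}$. Since $\beta>1$, this gives $H=h$ and $\ell^2/h=o(h^\beta)$. ∎

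## 7. Conclusion

For the classes of [10] we have found the necessary and sufficient condition on the step for the continuous-time constant to be attained, and the minimax rate for all steps up to $1$. At and beyond the threshold, the risk is determined only up to constant factors. The procedure uses the value of $\beta$. Adaptation is not addressed here, nor is the threshold for ordinary Hölder balls, which may be different.

## Appendix

### A.1. Geometric ergodicity and the semigroup

We use the following result of [9], restated in the Appendix of [10]: uniformly on $\Theta$,
$$\sup_{|g|\le1}\Big|P_tg(x)-\int gq\Big|\le C(1+|x|)e^{-ct}.\tag{A.1}$$
The operator $\mathcal L$ is self-adjoint in $L^2(q)$, with Dirichlet form $\int af'g'$. So (A.1) implies a spectral gap of at least $c$.

For $g$ in the domain of $\mathcal L$ we have $ag'=\int_{-\infty}^xq\,\mathcal Lg$. Together with (2.1), this gives on any fixed compact interval $K$
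$$\|g\|_{C^1(K)}\le C_K(\|g\|+\|\mathcal Lg\|),\qquad\|g\|_{C^3(K)}\le C_K(\|g\|+\|\mathcal L^2g\|).\tag{A.2}$$
In particular, for $f\in L^2(q)$ the map $t\mapsto P_tf$ is smooth from $(0,\infty)$ to $C^3(K)$.

**Lemma A.1.** *Let $0<t\le1$. For bounded Borel $f$,*
$$t^{1/2}|(P_tf)'(x)|+\frac{t|\mathcal LP_tf(x)|+t^{3/2}|(\mathcal LP_tf)'(x)|}{1+|x|}\le C\big(P_tf^2(x)\big)^{1/2}.\tag{A.3}$$
*Moreover, on $U$,*
$$|m_t'-1|\le Ct,\qquad|P_tS|+|(P_tS)'|\le C,\qquad|(P_tS)''|\le Ct^{-1/2}.\tag{A.4}$$

*Proof.* The derivative $\dot y_t=\partial y_t/\partial x$ solves $d\dot y=S'(y)\dot y\,dt+\sigma'(y)\dot y\,dW$. Its moments are bounded and $\mathbf E\dot y_t=1+O(t)$. This gives the first two bounds of (A.4), and shows that $(P_tS)'$ is bounded on $\mathbb R$.

The Bismut–Elworthy–Li formula [6] states that
$$(P_tf)'(x)=\mathbf E_xf(y_t)\pi_t,\qquad\pi_t=\frac1t\int_0^t\frac{\dot y_s}{\sigma(y_s)}\,dW_s.$$
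By approximation it holds for Borel $f$ of polynomial growth. Since $\mathbf E\pi_t^4\le Ct^{-2}$, the bound on $(P_tf)'$ follows.

Next put $\partial=\sigma\,d/dx$ and $b=S/\sigma-\sigma'/2$. Then $\mathcal L=\frac12\partial^2+b\partial$ and $|b|+|\partial b|\le C(1+|x|)$. For $s\le t/2$ the function $w_s=\partial P_{t-s}f$ is bounded and satisfies $(d/ds+\mathcal L)w_s=-(\partial b)w_s$. By Itô's formula,
$$\int_0^{t/2}\partial w_s(y_s)\,dW_s=w_{t/2}(y_{t/2})-w_0(x)+\int_0^{t/2}(w_s\partial b)(y_s)\,ds.$$
The same identity at earlier times shows that the stochastic integral is a square integrable martingale.

Multiply by $W_{t/2}$ and take expectations. Since $\partial w_s=2\mathcal LP_{t-s}f-2bw_s$ and $P_s\mathcal LP_{t-s}=\mathcal LP_t$, we get
$$t\,\mathcal LP_tf(x)=\mathbf E_x\Big[W_{t/2}\,w_{t/2}(y_{t/2})+\int_0^{t/2}\big((W_{t/2}\partial b+2b)w_s\big)(y_s)\,ds\Big].$$
Hence
$$|\mathcal LP_tf(x)|\le C(1+|x|)t^{-1/2}\sup_{s\le t/2}\|w_s(y_s)\|_2.$$
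By the gradient bound, the supremum is at most $Ct^{-1/2}(P_tf^2(x))^{1/2}$. This proves the bound on $\mathcal LP_tf$. For $f=S$ the supremum is at most $C$, which gives the last bound of (A.4).

Finally, $(\mathcal LP_tf)'(x)=\mathbf E_x\pi_{t/2}\,(\mathcal LP_{t/2}f)(y_{t/2})$. The bound just proved and the Cauchy–Schwarz inequality complete (A.3). ∎

### A.2. Concentration inequalities

In A.2 and A.4 the process is stationary, and $\mathbb A$ may denote the average over any block of at least $cT/\delta$ consecutive indices. Put
$$\|f\|_{-1}=\Big\|(-\mathcal L)^{-1/2}\Big(f-\int fq\Big)\Big\|=\sup\Big\{\operatorname{Cov}_q(f,g):\int ag'^2\le1\Big\}.$$
For such $g$ the spectral gap bounds $g-\int gq$ in $L^2(q)$, and hence also uniformly on $U$. Therefore
$$\|f\|_{-1}\le C\|f\|,\qquad\text{and}\qquad\|f\|_{-1}\le C\int|f|\quad\text{if }\operatorname{supp}f\subset U.\tag{A.5}$$

**Lemma A.2.** *Let $Y_0$ be a square integrable functional of $(y_s)_{s\le k\delta}$, where $k\ge1$. Let $Y_j$ be its shift by $t_j$, and let $f(x)=\mathbf E_xY_0$. Then*
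$$\operatorname{Var}(\mathbb AY_j)\le\frac CT\big(k\delta\,\mathbf EY_0^2+\|f\|_{-1}^2\big).$$
*Also $\operatorname{Var}\int_0^Tg(y_s)\,ds\le2T\|g\|_{-1}^2$ for every $g\in L^2(q)$.*

*Proof.* The variables $Y_j-f(X_j)$ are uncorrelated at lags of at least $k$. For $\mathbb Af(X_j)$ use the spectral theorem and $1+2\sum_{i\ge1}e^{-iz}\le1+2/z$. The last claim also follows from the spectral theorem. ∎

We also use Hoeffding's inequality for Markov chains [7]. Suppose the transition operator of a stationary chain has norm at most $\rho<1$ on centred square integrable functions. Then the average of $m$ consecutive values of a $[0,1]$-valued function deviates from its mean by more than $\epsilon$ with probability at most $2\exp(-2m\epsilon^2(1-\rho)/(1+\rho))$. In our setting this gives
$$\mathbf P\Big(\Big|\mathbb Ag(X_j)-\int gq\Big|>\epsilon\Big)\le2e^{-cT\epsilon^2},\qquad|g|\le1.\tag{A.6}$$

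**Lemma A.3.** *In Lemma A.2, suppose that $f\in C^3(U)$ and $\operatorname{Var}(Y_0\mid y_0)\le v$ for $y_0\in U$. Let $|x-x_0|\le1/2$ and $\ell\le b\le1/2$. There is an event $\Gamma$, with $\mathbf P(\Gamma^c)\le Ce^{-cT^{1/3}}$, such that*
$$\big\|(\mathsf D_b[Y_j](x)-f'(x))\mathbf 1_\Gamma\big\|_2\le Cb^2\operatorname*{osc}_{[x-b,x+b]}f'''+C\Big(\frac{kv\delta}{Tb^3}\Big)^{1/2}.$$

*Proof.* Let $\phi_j$ be the vector $(1,z,z^2,z^3)^\top\mathbf 1_{\{|z|\le1\}}$ evaluated at $z=(X_j-x)/b$. The mean of $\mathbf G=b^{-1}\mathbb A\phi_j\phi_j^\top$ has eigenvalues in $[c,C]$. Let $\Gamma$ be the event that those of $\mathbf G$ lie in $[c/2,2C]$. Its probability is controlled by (A.6).

The error is the second coordinate of $b^{-2}\mathbf G^{-1}\mathbb A\phi_j\big(R(X_j)+Y_j-f(X_j)\big)$, where $R$ is the remainder of the cubic Taylor polynomial of $f$ at $x$. Now use $|R|\le b^3\operatorname{osc}f'''$ and $\mathbf E|\mathbb A\phi_j(Y_j-f(X_j))|^2\le Ckvb\delta/T$. ∎

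Each use of this lemma is followed by a projection on a bounded interval, so $\Gamma^c$ is negligible.

### A.3. The first eigenfunction

**Lemma A.4.** *The operator $-\mathcal L$ has discrete spectrum $0<\lambda<\lambda_2\le\cdots$, counted with multiplicity. Uniformly on $\Theta$, $c\le\lambda\le C$ and $\lambda_2-\lambda\ge c$. The normalized eigenfunction $u$ can be taken increasing, with $|u|_*\le C$ and $u'\ge c$ on $U$.*

*Proof.* For $V=\cosh x$, (2.2) gives $-\mathcal LV/V\ge c|x|-C$. Integration by parts for compactly supported $f$, followed by approximation, yields
$$\int(c|x|-C)f^2q\le\int\frac{-\mathcal LV}Vf^2q\le\int af'^2.\tag{A.7}$$
So the form domain is compactly embedded in $L^2(q)$, and the spectrum is discrete. The test function $x$ gives $\lambda\le C$. The function $\int_0^x|u'|$ has the same energy as $u$, and a larger variance unless $u$ is monotone. Thus we may take $u$ increasing.

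*Growth.* Choose $R$ with $-\mathcal LV/V\ge\lambda+1$ outside $[-R,R]$. By (A.2), $|u|\le A$ on $[-R,R]$ for a uniform constant $A$. The functions $f=(\pm u-AV)_+$ vanish on $[-R,R]$ and satisfy
$$\int af'^2=\langle f,-\mathcal L(\pm u-AV)\rangle\le\lambda\|f\|^2.$$
By (A.7) they vanish identically, so $|u|\le Ae^{|x|}$.

Next, $a(x)u'(x)=\lambda\int_x^\infty uq$, and $q(z)\le Cq(x)e^{-2(z-x)}$ for $z\ge x\ge0$. This and the symmetric argument for $x\le0$ give $|u'|\le Ce^{|x|}$. The equation $\mathcal Lu=-\lambda u$ then gives $|u|_*\le C$.

*Lower bound on $u'$.* The function $u$ is centred, has norm one and has uniformly small tails. So $u(R)-u(-R)\ge1/2$ for a fixed large $R$. For $x\in U$,
$$a(x)u'(x)=\lambda\int u'(z)\operatorname{Cov}_q(\mathbf 1_{(z,\infty)},\mathbf 1_{(x,\infty)})\,dz\ge c\big(u(R)-u(-R)\big).$$

*Gap.* Let $v\perp1,u$ be a normalized eigenfunction with eigenvalue $\lambda+\eta$, where $\eta\le1$. The function $a(uv'-vu')$ is integrable and has derivative $-\eta uvq$, so it is bounded by $\eta$. Hence $g=v-uv'(x_0)/u'(x_0)$ satisfies
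$$g'(x_0)=0,\qquad|g(x_0)|\le C\eta,\qquad\mathcal Lg+\lambda g=-\eta v.$$
Gronwall's lemma gives $|g|\le C_R\eta$ on $[-R,R]$, for any $R$. By (A.7), $1\le\|g\|^2\le C_R^2\eta^2+C/R$. Taking $R$ large shows that $\eta\ge c$. ∎

### A.4. Proof of Proposition 4.1

**The estimator (3.3).** Its bias is $O(\ell^2)$, and by Lemma A.2 its variance is at most $C(1+\delta/\ell)/T$. This gives (4.1).

Let $k(y)=|I\cap[y-\ell,y+\ell]|/(2\ell)$ and $f=-\sigma_0^2k'/2$. Then $\widehat a(x_0+H)-\widehat a(x_0-H)=\mathbb Af(X_j)$. Apply Lemma A.2 to
$$Y_0=f(y_0)-\delta^{-1}\int_0^\delta f(y_s)\,ds.$$
Its conditional mean is $\phi(-\delta\mathcal L)f$, where $\phi(z)=1-(1-e^{-z})/z$. Since $\phi^2(z)\le z$, we obtain $\|\mathbb AY_j\|_2^2\le C\delta\|f\|^2/T\le C\ell^4$.

Itô's formula for a primitive of $k$ gives
$$\int_0^{T'}f(y_s)\,ds=\int_0^{T'}(kS)(y_s)\,ds+\sigma_0\int_0^{T'}k(y_s)\,dW_s+O(H).$$
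The first term on the right has standard deviation at most $CH\sqrt T$. The second differs from $\mathbf M$ by at most $C\sqrt{T\ell}\le CT\ell^2$ in $\|\cdot\|_2$. Centring and dividing by $T'$ proves (4.2).

**The estimator (3.5).** *Step 1: the denominator.* From $m_t''=2\sigma^{-2}(P_tS-Sm_t')$ and (A.4), the functions $m_t''$ and $m_t'''$ are bounded on $U$ for $t\le1$. Lemma A.3 with $k=1$ and $v=C\delta$ shows that $\mathsf D_\ell[X_{j+1}]$ estimates $m_\delta'$ with error at most $C\ell^2+C\delta(T\ell^3)^{-1/2}\le C\ell^2$.

For $f=m_\tau-m_\delta$ and $g=P_\tau S-P_\delta S$ we have
$$f'''=(2\sigma^{-2}g)'-2\sigma^{-2}Sf''-(2\sigma^{-2}S)'f'.$$
By (A.4), the first two terms are $C\delta^{-1/2}$-Lipschitz and the third is $O(n\delta)$. Apply Lemma A.3 with $b=n\ell$, $k=2n$ and $v=Cn\delta$. The error of the second fit is at most
$$Cn^2\ell^2\big(n\ell/\sqrt\delta+n\delta\big)+Cn^{-1/2}\ell^2\le C\ell^2.$$
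For large $T$ the value $m_\tau'$ lies in the projection interval of (3.5). Thus $\|\widehat m'(x)-m_\tau'(x)\|_2\le C\ell^2$.

*Step 2: the bias of $\widehat G$.* The classical remainder formula for central differences gives
$$\Big|F'(0)-\sum_{k=1}^nd_k(F(k)-F(-k))\Big|\le\frac{(n!)^2}{(2n+1)!}\sup_{[-n,n]}|F^{(2n+1)}|.$$
For $F(s)=e^{-z(2n+s)}$ with $z\ge0$, the right side is at most $(n!)^2n^{-2n-1}\le e^{2-2n}\le CT^{-2}$. Apply the spectral theorem to the identity function, which lies in $L^2(q)$. It shows that $x\mapsto\mathbf E_xZ_0$ is within $C/(\delta T^2)\le C/T$ of $P_\tau S$ in $L^2(q)$. So $|\mathbf E\widehat G-G|\le C/T$.

*Step 3: the fluctuations of $\widehat G$.* Write $Z_j=\delta^{-1}\sum_{k=n}^{3n-1}c_k(X_{j+k+1}-X_{j+k})$. Here $\sum c_k=1$ and, since $|d_k|\le1/k$, $\sum|c_k|\le2n$. For an interval $B$, equation (1.1) splits $\mathbb A(\mathbf 1_B(X_j)Z_j)$ into a drift part and a stochastic integral.

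The drift part is a signed mixture, of total mass at most $2n$, of the averages $\mathbb A\big(\mathbf 1_B(X_j)S(y_{t_j+s})\big)$ with $s\le3n\delta$. By Lemma A.2 and (A.5), its standard deviation is at most $CnT^{-1/2}$. For $B=I$ it is at most
$$Cn\big((n\delta H+H^2)/T\big)^{1/2}\le C(\ell^2+nHT^{-1/2}).$$

The stochastic integral is $T'^{-1}\int\zeta_s\sigma(y_s)\,dW_s$, where
$$\zeta_s=\sum_{k:\,0\le i-k<N'}c_k\mathbf 1_B(X_{i-k})\qquad\text{for }t_i<s\le t_{i+1}.$$
Since $|\zeta_s|\le2n$, we conclude that $\|\widehat G(x)-G(x)\|_2\le CnT^{-1/2}$.

Now let $B=I$. Stationarity and Chebyshev's inequality give, for $t\le1$,
$$\mathbf E|\mathbf 1_I(y_t)-\mathbf 1_I(y_0)|=2\mathbf P(y_0\in I,y_t\notin I)\le C\int_I\Big(1\wedge\frac t{\operatorname{dist}(x,I^c)^2}\Big)dx\le C\sqrt t.$$
Therefore $\mathbf E(\zeta_s-\mathbf 1_I(y_s))^2\le Cn^{5/2}\sqrt\delta$ for $3n\delta<s\le T'$. The two remaining time intervals have length $O(n\delta)$. So the mean square distance between the stochastic integral and $\mathbf M/T'$ is at most
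$$Cn^3\sqrt\delta/T=Cn^3\ell^4(\ell/\sqrt\delta)^3\le C\ell^4.$$
This proves (4.1) and (4.2) with $\widehat G-G$ in place of $\mathbf e$.

*Step 4.* By (3.4),
$$\mathbf e-(\widehat G-G)=(\widehat G-G)\Big(\frac1{\widehat m'}-1\Big)+G\Big(\frac1{\widehat m'}-\frac1{m_\tau'}\Big).$$
Its norm is at most $Cn^3\delta T^{-1/2}+C\ell^2$. Since $\delta T^{-1/2}=\ell^{7/2}$, this is $O(\ell^2)$.

**The estimator (3.7).** Here $\ell^2\ge n^{-3}T^{-2/7}$ and $\|\mathbf M/T'\|_2\le CT^{-1/2}$. So it suffices to prove $\|\mathbf e(x)\|_2\le C\ell^2$. By (A.1) we may treat the first and last thirds of the sample as independent.

*Step 1: a uniform bound.* For $k=0,1$ let $B_k(v,w)=\operatorname{Cov}(v(X_0),w(X_k))$. Let $\widehat B_k$ be its empirical version on the first third, symmetrized in $v$ and $w$. We claim that there is a random variable $Z$, with $\|Z\|_2\le CT^{-1/2}$, such that on $\{Z\le1\}$
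$$|(\widehat B_k-B_k)(v,w)|\le CZ\|w\|^{1/2}\qquad\text{whenever }|v|_*,|w|_*\le C.\tag{A.8}$$

For $i\in\mathbb Z$ write
$$w\mathbf 1_{[i,i+1)}=w(i)\mathbf 1_{[i,i+1)}+\int_i^{i+1}w'(z)\mathbf 1_{[z,i+1)}\,dz.$$
This is a mixture of indicators with respect to $\nu_i$, the unit mass at $i$ plus Lebesgue measure on $(i,i+1)$. By Sobolev interpolation and (2.2), the $L^2(\nu_i)$ norm of its coefficient is at most
$$C\|w\|_{L^2(i,i+1)}^{1/2}\|w\|_{H^2(i,i+1)}^{1/2}\le Ce^{C|i|}q(i)^{-1/4}\|w\|^{1/2}.$$
For $v$ on the cell $i'$ the corresponding norm is at most $Ce^{2|i'|}$.

Let $Z_{ii'}$ be the sum, over $k,k'\in\{0,1\}$, of the $L^2(\nu_i\otimes\nu_{i'})$ norms of the centred averages of $\mathbf 1_{[z,i+1)}(X_{j+k})\mathbf 1_{[z',i'+1)}(X_{j+k'})$. The second moment of this product is at most the smaller of the two cell probabilities. So Lemma A.2 gives
$$\|Z_{ii'}\|_2\le CT^{-1/2}e^{C(|i|+|i'|)}q(i)^{3/8}q(i')^{1/8}.$$
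Put $Z=\sum_{i,i'}e^{C(|i|+|i'|)}q(i)^{-1/4}Z_{ii'}$. The Gaussian tails of $q$ give $\|Z\|_2\le CT^{-1/2}$. This proves (A.8) for uncentred moments. Taking one of the two functions equal to $1$ handles the empirical means, and the claim follows.

*Step 2: the eigenpair.* Variances under $q$ are bounded above and below on $\mathcal W$. So on $\{Z\le c\}$ the ratio $\widehat R(w)$ is within $CZ$ of $B_1(w,w)/B_0(w,w)$, uniformly on $\mathcal W$. The latter ratio has maximum $\rho$, attained at $u$. Hence $|\widehat\rho-\rho|\le C(Z+1/T)$.

Let $\bar u$ be $\widehat u$ centred and normalized in $L^2(q)$. Then $|\bar u|_*\le C$, and neither $\widehat R(\widehat u)$ nor (3.7) changes when $\widehat u$ is replaced by $\bar u$. Both $\bar u$ and $u$ are nondecreasing, so $\langle\bar u,u\rangle\ge0$. Lemma A.4 gives
$$\rho-B_1(\bar u,\bar u)\ge c\delta(1-\langle\bar u,u\rangle^2)\ge\tfrac12c\delta\|\bar u-u\|^2.$$
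Put $\rho^\circ=\widehat R(u)$. Near-maximality of $\widehat u$ gives $(\widehat B_1-\rho^\circ\widehat B_0)(\bar u+u,\bar u-u)\ge-C/T$. The same expression with $B_k$ in place of $\widehat B_k$ equals $B_1(\bar u,\bar u)-\rho$. By (A.8),
$$c\delta\|\bar u-u\|^2\le CZ\|\bar u-u\|^{1/2}+C/T.$$
Since $\mathbf P(Z>c)\le C/T$ and $\delta>n^{-4}$, both $\|\bar u-u\|$ and $|\widehat\rho-\rho|/\delta$ have root mean square at most $n^CT^{-1/3}$.

*Step 3: substitution.* Condition on the first third. By Lemma A.2, the covariance in (3.7) estimates the one in (3.6) with error at most $C(\|\bar u-u\|+T^{-1/2})$.

By (A.2), $\|P_\delta u\|_{C^3(U)}\le C$ and $\|P_\delta(\bar u-u)\|_{C^3(U)}\le C\delta^{-2}\|\bar u-u\|$. Also $\operatorname{Var}(\bar u(X_1)\mid X_0)\le C\delta$ on $U$, since $|\bar u'|\le Ce^{2|x|}$ and $y_\delta$ has bounded exponential moments. By Lemma A.3, the denominator in (3.7) has error at most $C\ell^2+C\delta^{-2}\|\bar u-u\|$.

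The true denominator $\rho u'(x)$ is at least $c$, so the projected ratio has error at most a constant times the sum of these errors. Since $n^CT^{-1/3}=o(\ell^2)$, the proof is complete. ∎

### A.5. Proof of Proposition 6.2

Write $\mathsf H^2(\mu,\widetilde\mu)=\int(\sqrt{d\mu}-\sqrt{d\widetilde\mu})^2$.

*Step 1: a criterion.* Let $\mu_\theta$ be probability measures on $\mathbb R$ or $\mathbb R^2$. Suppose that, for every linear combination $F$ of indicators of rectangles, the map $\theta\mapsto\mu_\theta(F)$ is Lipschitz and
$$|\partial_\theta\mu_\theta(F)|\le K\mu_\theta(F^2)^{1/2}\tag{A.9}$$
wherever the derivative exists. Then $\mathsf H(\mu_\theta,\mu_{\theta'})\le K|\theta-\theta'|/2$.

Indeed, take a finite partition into rectangles $E_i$ with masses $p_i(\theta)$. The choice $F=\sum\dot p_i(p_i+\epsilon)^{-1}\mathbf 1_{E_i}$ gives $\sum\dot p_i^2/(p_i+\epsilon)\le K^2$ almost everywhere. So the vector $(\sqrt{p_i+\epsilon})_i$ moves with speed at most $K/2$. Now let $\epsilon\to0$ and refine the partition.

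*Step 2: one transition.* Let $\mu_\theta$ be the stationary law of $(y_0,y_\delta)$ under $\vartheta_\theta$. We verify (A.9) with $K=C\sqrt{\mathcal I}$. In this step plain symbols refer to $\theta$, and symbols with a tilde to $\theta+\eta$.

For bounded $f,g$ put $g_s=\widetilde P_sg$ and $f_s=P_{\delta-s}f$. The two Dirichlet forms have the same domain, so differentiating $\int\widetilde qg_sf_s$ in $s$ gives
$$(\widetilde\mu-\mu)(g\otimes f)=\int(\widetilde q-q)gf_0-\int_0^\delta\!\!\int\big((\widetilde a-a)g_s'f_s'+(\widetilde q-q)g_s\mathcal Lf_s\big)\,dx\,ds.\tag{A.10}$$
Time integrals are understood as improper at the endpoints.

In case (U), $\widetilde q=q$ and $a-\widetilde a=\eta\gamma'a\widetilde a$. Integrating by parts in $x$ turns the right side into
$$\eta\int_0^\delta\!\!\int\gamma'(\widetilde ag_s')(af_s')\,dx\,ds=-\eta\int_0^\delta\!\!\int\gamma\big(a\,\widetilde{\mathcal L}g_s\,f_s'+\widetilde a\,g_s'\,\mathcal Lf_s\big)q\,dx\,ds.$$
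To remove the singularity at $s=0$, integrate by parts in time:
$$\int_0^{\delta/2}\widetilde{\mathcal L}g_s\,f_s'\,ds=\big[g_sf_s'\big]_0^{\delta/2}+\int_0^{\delta/2}g_s(\mathcal Lf_s)'\,ds.$$
Treat $g_s'\mathcal Lf_s$ on $[\delta/2,\delta]$ in the same way. In case (K), the only change to (A.10) is to integrate $g_s\mathcal Lf_s$ by parts in time on $[\delta/2,\delta]$.

The right side of (A.10) now consists of boundary terms and time integrals of expressions $\eta\int v\,(Ag)(Bf)\,q\,dx$. By (A.3), the linear operators $A,B$ satisfy, on $U$,
$$|Ag|\le\alpha(\widetilde P_sg^2)^{1/2},\qquad|Bf|\le\alpha'(P_{\delta-s}f^2)^{1/2},$$
with the following bounds.

| Case | $\lvert v\rvert$ | $\alpha\alpha'$ in boundary terms | $\alpha\alpha'$ in time integrals |
|---|---|---|---|
| (U) | $C\lvert\gamma\rvert$ | $C\delta^{-1/2}$ | $C\delta^{-1}(s\wedge(\delta-s))^{-1/2}$ |
| (K) | $C\lvert\gamma'\rvert$ | $C$ | $C(s(\delta-s))^{-1/2}$ |

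At each $x\in U$, the maps $g\mapsto Ag(x)$ and $f\mapsto Bf(x)$ are functionals on $L^2(\widetilde P_s(x,\cdot))$ and $L^2(P_{\delta-s}(x,\cdot))$. Their tensor product has norm at most $\alpha\alpha'$. The Cauchy–Schwarz inequality in $x$ therefore gives, for every finite sum $F$ of bounded products,
$$|(\widetilde\mu-\mu)(F)|\le C|\eta|\sqrt{\mathcal I}\int\mu^{s,\eta}(F^2)^{1/2}\,\varpi(ds).\tag{A.11}$$
Here $\mu^{s,\eta}$ is the probability measure with $\mu^{s,\eta}(g\otimes f)=\int g_sf_sq$, and $\varpi$ is a probability measure on $[0,\delta]$ that does not depend on $\eta$.

In particular $\theta\mapsto\mu_\theta(F)$ is Lipschitz. Apply (A.11) to $g\otimes f_s$, with $s$ in place of $\delta$. Since also $\int|\widetilde q-q|\to0$, it follows that $\mu^{s,\eta}(g\otimes f)\to\mu(g\otimes f)$ as $\eta\to0$. Dominated convergence in (A.11) now gives (A.9). Hence $\mathsf H^2(\mu_0,\mu_1)\le C\mathcal I$.

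*Step 3: the whole sample.* Now $P_t$ and $q$ refer to $\vartheta_0$. Let $\mathsf h(x)$ be the squared Hellinger distance between the laws of $y_\delta$ given $y_0=x$ under $\vartheta_0$ and $\vartheta_1$. The triangle inequality gives
$$\int\mathsf hq\le4\mathsf H^2(\mu_0,\mu_1)\le C\mathcal I.$$
We use the standard bound (cf. [16], Section V.4)
$$\mathrm{TV}^2\le4\sum_{j=0}^{N-1}P_{t_j}\mathsf h(y_0).\tag{A.12}$$
To see it, give the two hypotheses equal prior weights, and let $z_j$ be the posterior probability of $\vartheta_0$ after $j$ observations. This is a martingale, and $\mathrm{TV}=\mathbf E|2z_N-1|$. Let $z=z_j$, and let $p,\widetilde p$ be the two conditional densities of the next observation. The conditional variance of $z_{j+1}$ is
$$z^2(1-z)^2\int\frac{(p-\widetilde p)^2}{zp+(1-z)\widetilde p}\le z\int\frac{(p-\widetilde p)^2}{p+\widetilde p}\le2z\,\mathsf h(y_{t_j}).$$
Summing the expectations gives (A.12).

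By (A.1), the terms of (A.12) with $t_j>n^2$ contribute at most $CN\mathcal I+CNe^{-cn^2}$.

For the other terms put $g=P_{t_j}\mathsf h\le2$. The function $\sqrt g$ is $C\delta^{-1/2}$-Lipschitz. For $j\ge1$ this follows from (A.3), which gives $|g'|\le C\delta^{-1/2}\sqrt g$. For $j=0$ it follows from the triangle inequality, because (A.3) and Step 1 show that both transition kernels are $C\delta^{-1/2}$-Lipschitz in $x$ for the distance $\mathsf H$.

Consequently $g\ge g(y_0)/4$ on an interval of length $c\sqrt{\delta g(y_0)}$ around $y_0$, and
$$\sqrt\delta\,g(y_0)^{3/2}\le C\int gq\le C\mathcal I\le C\delta/T.$$
There are at most $2n^2/\delta$ such terms. Together they contribute at most $Cn^2(\delta T)^{-2/3}\le Cn^2T^{-2/9}$. ∎
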